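# Series expansions for space–time covariance functions with arbitrary exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain convergent series for the ordinary and generalized covariance functions with spectral density $\{(\beta_1^2+|\boldsymbol\tau|^2)^{\alpha_1}+(\beta_2^2+|\boldsymbol\omega|^2)^{\alpha_2}\}^{-\nu}$, for all admissible parameters and all lags. Stein treated the case $\beta_1=\beta_2=0$, $\alpha_2=1$, $\alpha_1\ge1$, and our result proves his conjecture for $\alpha_1<1$. We also give a finite sum whose error is controlled at all lags simultaneously. Finally, we exhibit explicit generalized covariance functions that have any prescribed power laws in space and time and are infinitely differentiable away from the origin.

## 1. Introduction

A model for a random field on $\mathbb R^{d_1}\times\mathbb R^{d_2}$ should allow the smoothness in the two groups of coordinates, usually space and time, to be chosen separately. For this purpose Stein [15] introduced the spectral densities

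$$f(\boldsymbol\tau,\boldsymbol\omega)=\{(\beta_1^2+|\boldsymbol\tau|^2)^{\alpha_1}+(\beta_2^2+|\boldsymbol\omega|^2)^{\alpha_2}\}^{-\nu},\tag{1}$$

where $\alpha_i>0$ and $\beta_i\ge0$. We omit his scale parameters, which a linear change of coordinates restores. Put $\delta_i=d_i/2$. The density is integrable at infinity exactly when

$$\theta=\nu-\delta_1/\alpha_1-\delta_2/\alpha_2>0,\tag{2}$$

which we assume throughout. If $\beta_1+\beta_2>0$, the field is stationary. If $\beta_1=\beta_2=0$, it is an intrinsic random function [12].

The difficulty with (1) is to evaluate its covariance function. Closed forms are known only for special parameters [3, 15], and the half-spectral representations of [7] leave a Fourier integral to be computed. The closest result to ours is Theorem 1 of Stein [17], which gives a convergent series when

$$\beta_1=\beta_2=0,\qquad\alpha_2=1,\qquad\alpha_1>1,$$

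together with the classical formula for $\alpha_1=\alpha_2=1$. Stein conjectured that the resulting $H$-function formula remains true for $\alpha_1<1$. He left open general $\alpha_2$ and nonzero range parameters $\beta_i$, as well as the problem of joining his convergent and asymptotic expansions into an approximation valid at all lags.

Theorem 1 below removes all of these restrictions. No exceptional parameter values or lags remain.

Stein also sought generalized covariance functions that extend the power laws

$$\gamma_\lambda(r)=\begin{cases}\Gamma(-\lambda)r^{2\lambda},&\lambda\in\mathbb C\setminus\mathbb N_0,\\[2pt] 2(-1)^{\lambda+1}r^{2\lambda}\log r/\lambda!,&\lambda\in\mathbb N_0=\{0,1,\dots\},\end{cases}\tag{3}$$

in the sense that, for given positive $C_1,C_2,\zeta_1,\zeta_2$,

$$G(\mathbf x,\mathbf 0)=C_1\gamma_{\zeta_1}(|\mathbf x|),\qquad G(\mathbf 0,\mathbf y)=C_2\gamma_{\zeta_2}(|\mathbf y|).\tag{4}$$

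He further wanted the spectral density to satisfy the condition of [16],

$$\lim_{|\boldsymbol\xi|\to\infty}\ \sup_{|\mathbf h|<R}\ \left|\frac{f(\boldsymbol\xi+\mathbf h)}{f(\boldsymbol\xi)}-1\right|=0\quad\text{for every }R.\tag{5}$$

He remarked that he knew no solution of (4) that is infinitely differentiable away from the origin when $\zeta_1,\zeta_2$ and $\zeta_1/\zeta_2$ are irrational. We show that (1) contains none. Theorem 2 then supplies one, with a convergent series, for every $\zeta_1$ and $\zeta_2$.

Section 2.1 sets up notation and Section 2.2 states the main theorem. Section 2.3 treats the case $\beta_1=\beta_2=0$ and proves the conjecture. Section 2.4 concerns smoothness and dimples. Section 3 discusses limitations, and the Appendices contain the longer proofs.

The tools are classical. Mellin–Barnes integrals and their residue series are developed in [2, 9, 14], and were applied to other space–time models in [6]. Our use of the trapezoidal rule, with and without pole corrections, follows the contour argument surveyed in [18]. The model in Theorem 2 is a mixture of separable covariances, a construction found in [5, 10] and developed recently in [4, 11].

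## 2. Theoretical results

### 2.1. Generalized covariance functions and notation

Weights $a_j$ at sites $\mathbf u_j$ form an authorized linear combination of order $k$ (ALC-$k$) if they annihilate all polynomials of degree at most $k$. A function $G$ is a generalized covariance function of order $k$ (GC-$k$) for $f$ if, for every ALC-$k$,

$$\sum_{j,j'}a_ja_{j'}G(\mathbf u_j-\mathbf u_{j'})=\int\Big|\sum_ja_je^{i\boldsymbol\xi'\mathbf u_j}\Big|^2f(\boldsymbol\xi)\,d\boldsymbol\xi .$$

Adding an even polynomial of degree at most $2k$ to $G$ does not change the left side. Set

$$\zeta_i=\alpha_i\theta,\qquad k_0=\lfloor\max(\zeta_1,\zeta_2)\rfloor,\qquad r_1=\tfrac12|\mathbf x|,\qquad r_2=\tfrac12|\mathbf y|.$$

For complex $z$ and integers $m,l$, define

$$\lambda_1(z)=\alpha_1z-\delta_1,\quad\lambda_2(z)=\alpha_2(\nu-z)-\delta_2,\quad p_m=\frac{\delta_1+m}{\alpha_1},\quad q_l=\nu-\frac{\delta_2+l}{\alpha_2}.\tag{6}$$

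Thus $\lambda_1(p_m)=m$, $\lambda_2(q_l)=l$ and $\lambda_1/\zeta_1+\lambda_2/\zeta_2=1$. Condition (2) says that $p_0<q_0$. Let

$$\mathcal P=\{-k,\ \nu+k:k\in\mathbb N_0\}\cup\{p_m,\ q_m:m\in\mathbb Z\},$$

and fix $c\in(p_0,q_0)\setminus\mathcal P$.

Let $N_\lambda(r,0)=\gamma_\lambda(r)$. For $\beta>0$, let $N_\lambda(r,\beta)=2(r/\beta)^\lambda\mathcal K_\lambda(2\beta r)$, the Matérn function of complex order. When $\operatorname{Re}\lambda>0$, extend both to $r=0$ by continuity. Define the meromorphic functions

$$Q(z)=\frac{\pi^{\delta_1+\delta_2}\,\Gamma(z)\Gamma(\nu-z)}{\Gamma(\nu)\Gamma(\alpha_1z)\Gamma(\alpha_2(\nu-z))},\qquad\Phi(z)=Q(z)N_{\lambda_1(z)}(r_1,\beta_1)N_{\lambda_2(z)}(r_2,\beta_2).\tag{7}$$

For $m,l\in\mathbb N_0$, put

$$A_m=\frac{(-r_1^2)^m}{\alpha_1m!}Q(p_m)N_{\lambda_2(p_m)}(r_2,\beta_2),\qquad B_l=\frac{(-r_2^2)^l}{\alpha_2l!}Q(q_l)N_{\lambda_1(q_l)}(r_1,\beta_1),\tag{8}$$

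and define the finite sum

$$D=1\{\beta_1=0\}\sum_{m\ge0:\ p_m<c}A_m+1\{\beta_2=0\}\sum_{l\ge0:\ q_l>c}B_l.\tag{9}$$

Finally, write $J_s[\Psi]=(2\pi i)^{-1}\int_{s-i\infty}^{s+i\infty}\Psi(z)\,dz$.

### 2.2. Main theorem

The usual expression of $\mathcal K_\lambda$ through $I_{\pm\lambda}$ splits $N_\lambda$, for $\lambda\notin\mathbb Z$, into a singular and a regular part:

$$N_\lambda=S+R,\qquad S=\Gamma(-\lambda)r^{2\lambda}\,{}_0F_1(;1+\lambda;\beta^2r^2),\qquad R=\Gamma(\lambda)\beta^{-2\lambda}\,{}_0F_1(;1-\lambda;\beta^2r^2).\tag{10}$$

We set $S=0$ if $r=0$ and $R=0$ if $\beta=0$. Write $S_i,R_i$ for these functions at $(\lambda_i(z),r_i,\beta_i)$. On the line $\operatorname{Re}z=c$, $\Phi$ is the sum of the four pieces below, some of which may vanish identically. Each nonzero piece has an index $\Delta$ and, when $\Delta=0$, a ratio $\varrho$.

| Piece $\Psi$ | $\Delta$ | $\varrho$ when $\Delta=0$ |
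|---|---|---|
| $QS_1S_2$ | $\alpha_1-\alpha_2$ | $(r_1/r_2)^{2\alpha_1}$ |
| $QS_1R_2$ | $\alpha_1$ | |
| $QR_1S_2$ | $-\alpha_2$ | |
| $QR_1R_2$ | $0$ | $\beta_2^{2\alpha_2}/\beta_1^{2\alpha_1}$ |

The poles of every piece lie in $\mathcal P$. The number of points of $\mathcal P$ in a unit interval is bounded, so we can choose points $c_n\in(n,n+1)$, $n\in\mathbb Z$, whose distance from $\mathcal P$ is bounded below. Let $\sum^+$ denote the limit as $n\to\infty$ of the sum over $\mathcal P\cap(c,c_n)$. Let $\sum^-$ denote the limit of the sum over $\mathcal P\cap(c_{-n},c)$. For $L>0$, put

$$z_j=c+(2j+1)\pi i/L,\qquad W(z)=\{1+e^{L(z-c)}\}^{-1}.$$

**Theorem 1.** *Let $\alpha_1,\alpha_2>0$, $\beta_1,\beta_2\ge0$ and $\theta>0$.*

*(a) The function*

$$G(\mathbf x,\mathbf y)=D+J_c[\Phi]\tag{11}$$

*is the covariance function of (1) if $\beta_1+\beta_2>0$, and is a GC-$k_0$ for (1) if $\beta_1=\beta_2=0$.*

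*(b) At every lag, the contribution of each nonzero piece $\Psi$ to $J_c[\Phi]$ is given by convergent series. Specifically,*

$$J_c[\Psi]=-\sum\nolimits^+\operatorname{Res}\Psi\qquad\text{if }\Delta>0,\text{ or if }\Delta=0\text{ and }\varrho<1,\tag{12}$$

$$J_c[\Psi]=\sum\nolimits^-\operatorname{Res}\Psi\qquad\text{if }\Delta<0,\text{ or if }\Delta=0\text{ and }\varrho>1.\tag{13}$$

*If $\Delta=0$, then for every $\varrho$, including $\varrho=1$, and every $L>|\log\varrho|$,*

$$J_c[\Psi]=\frac1L\sum_{j\in\mathbb Z}\Psi(z_j)-\sum\nolimits^+\operatorname{Res}(\Psi W)+\sum\nolimits^-\operatorname{Res}\{\Psi(1-W)\}.\tag{14}$$

*When $\Delta\ne0$, truncation at $c_{\pm n}$ leaves an error $O(C^nn^{-2|\Delta|n})$ for some $C$. When $\Delta=0$, all the series converge geometrically.*

*(c) Choose $b>0$ such that $[c-b,c+b]$ misses $\mathcal P$, and choose $0<\kappa<\pi$. Let $v_i=r_i^{2\zeta_i}$ if $\beta_i=0$, and $v_i=1$ otherwise. For $n\ge1$ and $L=(2\pi\kappa n/b)^{1/2}$,*

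$$\Big|G-D-\frac2L\operatorname{Re}\sum_{j=0}^{n-1}\Phi(z_j)\Big|\le C(v_1+v_2)\exp\{-(2\pi\kappa bn)^{1/2}\},\tag{15}$$

*where $C$ depends on neither $n$ nor the lag. The constant is locally uniform in $(\alpha_1,\alpha_2,\nu)$ as long as $[c-b,c+b]$ misses $\mathcal P$.*

The proof is in Appendix A.1. The residues in (b) are explicit. Define

$$h_k=\frac{\pi^{\delta_1+\delta_2}(-1)^k(\nu)_k}{k!\,\Gamma(\alpha_1(\nu+k))\,\Gamma(-\alpha_2k)},\qquad U_m(r,\beta)=(-r/\beta)^mI_m(2\beta r),\tag{16}$$

with $U_m$ defined by continuity when $r\beta=0$. Let $h_k^*$ be $h_k$ with $\alpha_1$ and $\alpha_2$ exchanged. At a point belonging to only one of the four progressions in $\mathcal P$, a nonzero piece $QX_1X_2$ has the following residue. The upper sign applies when the factor responsible for the pole is $R_i$, and the lower sign when it is $S_i$.

| Point | $\nu+k$ | $-k$ | $p_m$ | $q_l$ |
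|---|---|---|---|---|
| Residue | $-h_kX_1X_2$ | $h_k^*X_1X_2$ | $\pm\alpha_1^{-1}U_m(r_1,\beta_1)QX_2$ | $\mp\alpha_2^{-1}U_l(r_2,\beta_2)QX_1$ |

Thus (12) and (13) are single series of products of gamma and Bessel functions. Where progressions meet, the pole has order at most three, so its residue involves at most two derivatives of these functions.

### 2.3. Power series and $H$-functions

In this section $\beta_1=\beta_2=0$, so that

$$\Phi=Q\,\Gamma(-\lambda_1)\Gamma(-\lambda_2)\,r_1^{2\lambda_1}r_2^{2\lambda_2}.$$

Put $\mu_k=\alpha_1(\nu+k)-\delta_1$ and

$$Y_k=h_k\,\gamma_{\mu_k}(r_1)\,\gamma_{-\delta_2-\alpha_2k}(r_2),\qquad k\ge1.$$

Two kinds of coincidence need attention. Let $\psi$ be the digamma function. First, coincidences $p_m=q_l$ with $m,l\in\mathbb N_0$ produce the polynomial

$$\Pi=\sum_{p_m=q_l>c}\frac{(-r_1^2)^m(-r_2^2)^l}{\alpha_1\alpha_2\,m!\,l!}\big[Q'(p_m)+\{\alpha_2\psi(l+1)-\alpha_1\psi(m+1)\}Q(p_m)\big].\tag{17}$$

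Its degree is at most $2k_0$, so $G-\Pi$ is also a GC-$k_0$ for $f$. Second, if $p_m=\nu+k$ and $h_k\ne0$, we read $A_m+Y_k$ as

$$\frac{(-1)^{k+m+1}}{\alpha_1k!\,m!}\big[\Xi'(p_m)-\{\psi(k+1)+\alpha_1\psi(m+1)\}\Xi(p_m)\big],\qquad\Xi=\frac{\Phi}{\Gamma(\nu-z)\Gamma(-\lambda_1)}.\tag{18}$$

This equals $Y_k$ plus $r_1^{2m}$ times a smooth function of $r_2>0$.

**Corollary 1.** *Let $\beta_1=\beta_2=0$ and $r_2>0$. For every $a>q_0$ outside $\mathcal P$,*

$$G=\Pi+\sum_{m\ge0:\ p_m<a}A_m+\sum_{k\ge1:\ \nu+k<a}Y_k+J_a[\Phi],\tag{19}$$

*where $|J_a[\Phi]|\le C_a\,r_2^{2\zeta_2}(r_1^{2\alpha_1}/r_2^{2\alpha_2})^{a-p_0}$. If $\alpha_1>\alpha_2$, or if $\alpha_1=\alpha_2$ and $r_1<r_2$, then $J_{c_n}[\Phi]\to0$, so (19) gives a convergent series. The same statements hold with the two groups of coordinates exchanged. On the axes,*

$$G(\mathbf x,\mathbf 0)=\alpha_2^{-1}Q(q_0)\gamma_{\zeta_1}(r_1),\qquad G(\mathbf 0,\mathbf y)=\alpha_1^{-1}Q(p_0)\gamma_{\zeta_2}(r_2).\tag{20}$$

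*Proof.* Move the line in (11) from $c$ to $a$, which Lemma 2 in Appendix A.1 permits. Compute the residues from

$$\Gamma(-n+\varepsilon)=\frac{(-1)^n}{n!}\{\varepsilon^{-1}+\psi(n+1)+O(\varepsilon)\}.$$

Away from coincidences, the residues at $p_m$, $\nu+k$ and $q_l$ are $-A_m$, $-Y_k$ and $B_l$. The last of these cancels the term $B_l$ of $D$. There is no contribution from $k=0$, because $h_0=0$.

At $p_m=q_l$, the same expansion shows that $B_l-\operatorname{Res}\Phi$ equals $A_m$ plus the corresponding term of (17). At $p_m=\nu+k$, it shows that $-\operatorname{Res}\Phi$ equals (18). This proves (19).

The bound follows from $r_1^{2\lambda_1}r_2^{2\lambda_2}=r_2^{2\zeta_2}(r_1^{2\alpha_1}/r_2^{2\alpha_2})^{z-p_0}$, and convergence follows from (12). Exchanging the two groups amounts to replacing $z$ by $\nu-z$. When $r_2=0$, every term of (11) vanishes except $B_0$. When $r_1=0$, only $A_0$ remains. This gives (20). ∎

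If $\alpha_2$ is an integer, every $h_k$ vanishes and (19) becomes a power series in $r_1^2$. For $\alpha_2=1<\alpha_1$, the function $G-\Pi$ is the one in Theorem 1 of [17], including its logarithmic case. Our $\theta$ is denoted $\theta'$ there.

The grouping of terms implicit in $\sum^\pm$ cannot be dropped. Fix irrational $\alpha_1>\alpha_2$ and positive $r_1,r_2$, and let $\nu$ vary. Then $|A_m|\to\infty$ as $\nu\to p_m-k$, for any $k\ge1$. For each $M$, the points $p_m-k$ with $m\ge M$ are dense. Hence $\{\nu:\sup_{m\ge M}|A_m|>1\}$ contains a dense open set of admissible $\nu$. By Baire's theorem, $A_m\not\to0$ for a residual set of $\nu$.

Fox's $H$-function is defined in [9, Section 1.1] as the integral of a ratio of gamma functions along a contour that separates its leftward and rightward sequences of poles.

**Corollary 2.** *Let $\beta_1=\beta_2=0$ and $r_1,r_2>0$. Suppose that $m/\alpha_1+l/\alpha_2\ne\theta$ for all $m,l\in\mathbb N_0$. Then*

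$$G=\frac{\pi^{\delta_1+\delta_2}r_2^{2\alpha_2\nu-d_2}}{\Gamma(\nu)\,r_1^{d_1}}\,H^{2,2}_{3,3}\left(\frac{r_2^{2\alpha_2}}{r_1^{2\alpha_1}}\,\middle|\,\begin{matrix}(1-\nu,1),\ (1-\delta_1,\alpha_1),\ (0,\alpha_1)\\(0,1),\ (\delta_2-\alpha_2\nu,\alpha_2),\ (1-\alpha_2\nu,\alpha_2)\end{matrix}\right).\tag{21}$$

*In particular, for $\alpha_2=1$ and every $\alpha_1>0$,*

$$G=\frac{\pi^{\delta_1+\delta_2}r_2^{2\theta}}{\alpha_1\Gamma(\nu)}\,H^{2,1}_{2,2}\left(\frac{r_2^{2/\alpha_1}}{r_1^2}\,\middle|\,\begin{matrix}(1,1),\ (\delta_1,1)\\(\delta_1/\alpha_1,1/\alpha_1),\ (-\theta,1/\alpha_1)\end{matrix}\right).\tag{22}$$

*Proof.* The hypothesis says that $p_m\ne q_l$ for $m,l\in\mathbb N_0$. Deform the line $\operatorname{Re}z=c$ so that these $p_m$ and all $\nu+k$ lie on its right, and these $q_l$ and all $-k$ on its left. The deformation adds exactly $D$ to the integral of $\Phi$. The resulting integral is (21) by definition. If $\alpha_2=1$, the factors $\Gamma(\nu-z)$ cancel, and the substitution $u=\lambda_1(z)$ gives (22). ∎

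For $\alpha_1<1$, formula (22) is the conjecture in Section 2.3 of [17].

### 2.4. Consequences

We continue to take $\beta_1=\beta_2=0$. Given $\zeta_1$ and $\zeta_2$, choose any $\theta>0$ and set $\alpha_i=\zeta_i/\theta$. By (20), rescaling $\mathbf x$ and $\mathbf y$ gives (4), after subtracting a multiple of $r_i^{2\zeta_i}$ if $\zeta_i$ is an integer. The free parameter $\theta$ controls the smoothness away from the origin.

**Corollary 3.** *The function $G$ is $C^\infty$ where $\mathbf x\ne\mathbf0$ and $\mathbf y\ne\mathbf0$. Near a point $(\mathbf0,\mathbf y)$ with $\mathbf y\ne\mathbf0$, it is $C^\infty$ if $\alpha_2$ is an integer. Otherwise it is $C^n$ there exactly when*

$$n<2\mu_1=2\zeta_1+2\alpha_1+d_2\alpha_1/\alpha_2.$$

*The symmetric statement holds on the other axis. Hence $G$ is $C^\infty$ away from the origin if and only if $\alpha_1$ and $\alpha_2$ are both integers.*

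*Proof.* Differentiating $r_1^{2\lambda_1}r_2^{2\lambda_2}$ in $(\mathbf x,\mathbf y)$ introduces only polynomial factors in $z$, while $\Phi$ decays exponentially on vertical lines. So $J_a[\Phi]$ is $C^\infty$ off the axes, and is $C^n$ on $\{\mathbf y\ne\mathbf0\}$ whenever $n<2\lambda_1(a)$. We may take $a$ arbitrarily large.

In (19), the only other terms that are not smooth on $\{\mathbf y\ne\mathbf0\}$ are the $Y_k$. They all vanish if $\alpha_2$ is an integer. Otherwise $h_1\ne0$, and each $Y_k$ is $C^n$ for $n<2\mu_1$. In that case, for fixed $\mathbf y$, $G$ is a polynomial in $\mathbf x$ plus a nonzero multiple of $\gamma_{\mu_1}(r_1)$ plus $o(r_1^{2\mu_1})$. It therefore cannot be $C^n$ for $n\ge2\mu_1$. ∎

The expansion also locates dimples [8], that is, local minima of $G(\cdot,\mathbf y)$ at $\mathbf x=\mathbf0$ for $\mathbf y\ne\mathbf0$. Let $k_0=0$ and consider the leading term of $G(\mathbf x,\mathbf y)-G(\mathbf0,\mathbf y)$ as $\mathbf x\to\mathbf0$.

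- If $p_1<\nu+1$ or $\alpha_2$ is an integer, the leading term is $A_1$, provided $Q(p_1)\ne0$. Its sign is that of $-Q(p_1)$.
- If $p_1\ge\nu+1$ and $\alpha_2$ is not an integer, the leading term is $Y_1$. Its sign is that of $\Gamma(-\alpha_2)$.

When $\alpha_2\le1$, the relevant sign is negative. Thus any choice $\theta\ge\max(\zeta_1,\zeta_2)$ avoids dimples in both arguments.

By Corollary 3, infinite differentiability away from the origin forces $\zeta_1/\zeta_2$ to be rational. The obstruction comes entirely from the poles of $Q$, which suggests replacing $Q$ by a constant. Given $\zeta_1,\zeta_2>0$, define $G^\circ$ by (11) and $\Pi^\circ$ by (17), using

$$Q\equiv\zeta_1\zeta_2,\quad\alpha_i=\zeta_i,\quad\beta_i=0,\quad\lambda_1=\zeta_1z,\quad\lambda_2=\zeta_2(1-z),\quad p_m=\frac m{\zeta_1},\quad q_l=1-\frac l{\zeta_2}.$$

Here $\mathcal P=\{p_m,q_m:m\in\mathbb Z\}$ and $c\in(0,1)\setminus\mathcal P$.

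**Theorem 2.** *For all $\zeta_1,\zeta_2>0$ and all dimensions $d_1,d_2$, the following hold.*

*(a) $G^\circ$ is a GC-$k_0$ for the spectral density*

$$f^\circ(\boldsymbol\tau,\boldsymbol\omega)=\pi^{-\delta_1-\delta_2}\int_0^\infty u^{\delta_1/\zeta_1+\delta_2/\zeta_2}\exp\big(-u^{1/\zeta_1}|\boldsymbol\tau|^2-u^{1/\zeta_2}|\boldsymbol\omega|^2\big)\,du,$$

*and $f^\circ$ satisfies (5).*

*(b) $G^\circ(\mathbf x,\mathbf0)=\zeta_1\gamma_{\zeta_1}(r_1)$ and $G^\circ(\mathbf0,\mathbf y)=\zeta_2\gamma_{\zeta_2}(r_2)$, and $G^\circ$ is $C^\infty$ away from the origin.*

*(c) If $\zeta_1>\zeta_2$ and $r_2>0$, then*

$$G^\circ=\Pi^\circ+\zeta_2\sum_{m=0}^\infty\frac{(-r_1^2)^m}{m!}\,\gamma_{\zeta_2(1-m/\zeta_1)}(r_2),\tag{23}$$

*and the series converges absolutely. For all $\zeta_1,\zeta_2$, the bound (15) holds for $G^\circ$ with any $0<\kappa<\pi(\zeta_1+\zeta_2)/2$.*

*(d) If $k_0=0$, then $G^\circ$ is strictly decreasing in each of $r_1$ and $r_2$.*

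The proof is in Appendix A.2. The case $\zeta_1<\zeta_2$ of (23) follows by symmetry, and $\zeta_1=\zeta_2$ gives the isotropic power law. Rescaling gives (4) as before.

The integral defining $f^\circ$ is of Faxén's type [13], and for $k_0=0$ the field is operator scaling in the sense of [1]. It is a familiar principle that an anisotropically homogeneous symbol that is smooth off the origin has a kernel that is smooth off the origin. What Theorem 2 adds is an example with explicit series and, when $k_0=0$, monotonicity.

## 3. Discussion

Parts (b) and (c) of Theorem 1 serve different purposes. The residue series are exact and display the local structure of $G$, but they can involve cancellation between large terms. The sum (15) needs no change of expansion as the lag varies, and nothing special happens to it near $\alpha_1=\alpha_2$. It attains accuracy $\varepsilon(v_1+v_2)$ with $O(\log^2\varepsilon)$ terms.

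In the stationary case with $\beta_1\beta_2>0$, this is a uniform absolute error bound. When $\beta_1=\beta_2=0$ and $k_0=0$, it is a uniform relative error bound. Indeed, $-G$ is then continuous, positive away from the origin and has the same scaling as $v_1+v_2$, so the two are comparable.

These are bounds on truncation error. We have not studied rounding error or run numerical experiments. With range parameters, an implementation needs Bessel functions of complex order. Corollary 3 and the analysis of dimples are proved only for $\beta_1=\beta_2=0$. All the models here are fully symmetric, so advection would require a further construction such as those in [11, 15].

## Appendices

### A.1. Proof of Theorem 1

Write $z=s+it$. The letter $C$ denotes a constant that may change from line to line.

For $\boldsymbol\tau\in\mathbb R^{2\delta}$ and $r=|\mathbf x|/2$, the average of $e^{i\boldsymbol\tau'\mathbf x}$ over the directions of $\boldsymbol\tau$ is

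$$\Lambda=\sum_{m\ge0}\frac{(-r^2|\boldsymbol\tau|^2)^m}{m!\,(\delta)_m},\qquad|\Lambda|\le1.$$

We use two classical integrals. The first is

$$N_\lambda(r,\beta)=\int_0^\infty v^{\lambda-1}e^{-\beta^2v-r^2/v}\,dv,\qquad\beta>0,\ \operatorname{Re}\lambda>0.$$

The second is the Cauchy–Saalschütz formula: for $\operatorname{Re}\lambda>0$ not an integer,

$$\int_0^\infty v^{\lambda-1}\Big\{e^{-r^2/v}-\sum_{0\le m<\operatorname{Re}\lambda}\frac{(-r^2/v)^m}{m!}\Big\}\,dv=\gamma_\lambda(r).\tag{24}$$

**Lemma 1.** *Let $\operatorname{Re}\lambda>0$. If $\beta>0$, put $T=0$. If $\beta=0$, assume that $\operatorname{Re}\lambda$ is not an integer, and let $T$ be the sum of the terms of $\Lambda$ with $m<\operatorname{Re}\lambda$. Then*

$$\int(\Lambda-T)(\beta^2+|\boldsymbol\tau|^2)^{-\lambda-\delta}\,d\boldsymbol\tau=\frac{\pi^\delta}{\Gamma(\lambda+\delta)}N_\lambda(r,\beta).\tag{25}$$

*The integral of the absolute value is at most $C$ if $\beta>0$, and at most $Cr^{2\operatorname{Re}\lambda}$ if $\beta=0$. Here $C$ is independent of $r$ and $\operatorname{Im}\lambda$, and is locally uniform in $\operatorname{Re}\lambda$.*

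*Proof.* The bound is clear for $\beta>0$. For $\beta=0$, let $M-1<\operatorname{Re}\lambda<M$. Then

$$|\Lambda-T|\le C\min\{(r|\boldsymbol\tau|)^{2M},(r|\boldsymbol\tau|)^{2M-2}\},$$

and the bound follows by scaling. Now insert

$$(\beta^2+|\boldsymbol\tau|^2)^{-\lambda-\delta}=\frac1{\Gamma(\lambda+\delta)}\int_0^\infty v^{\lambda+\delta-1}e^{-v(\beta^2+|\boldsymbol\tau|^2)}\,dv$$

and apply Fubini's theorem. We have $\int\Lambda e^{-v|\boldsymbol\tau|^2}d\boldsymbol\tau=(\pi/v)^\delta e^{-r^2/v}$, and the $m$th term of $\Lambda$ similarly gives $(\pi/v)^\delta(-r^2/v)^m/m!$. The two classical integrals now yield (25). ∎

**Proof of (a).** If $\beta_1=\beta_2=0$, fix an ALC-$k_0$ and write $\langle g\rangle=\sum a_ja_{j'}g(\mathbf u_j-\mathbf u_{j'})$ for a function $g$ of the lag. Then

$$\langle r_1^{2m}r_2^{2l}\rangle=0\qquad\text{whenever }m+l\le k_0.\tag{26}$$

If $\beta_1+\beta_2>0$, then $f$ is integrable, and we let $\langle g\rangle$ be the value of $g$ at one arbitrary lag.

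Let $\Lambda_1,\Lambda_2$ be the spherical averages for the two groups of coordinates. Since $f$ is radial in each group, in both cases we must show that

$$\iint\langle\Lambda_1\Lambda_2\rangle f\,d\boldsymbol\tau\,d\boldsymbol\omega=\langle G\rangle.$$

Let $T_i$ be as in Lemma 1 with $\lambda=\lambda_i(c)$, and write

$$\Lambda_1\Lambda_2=(\Lambda_1-T_1)(\Lambda_2-T_2)+T_1\Lambda_2+\Lambda_1T_2-T_1T_2.\tag{27}$$

The last term is present only if $\beta_1=\beta_2=0$. Its monomials $r_1^{2m}r_2^{2l}$ satisfy $m/\zeta_1+l/\zeta_2<1$, hence $m+l\le k_0$. So $\langle T_1T_2\rangle=0$.

For the first term, put $F_1=(\beta_1^2+|\boldsymbol\tau|^2)^{\alpha_1}$ and $F_2=(\beta_2^2+|\boldsymbol\omega|^2)^{\alpha_2}$. Since $0<c<\nu$, Mellin inversion of the beta integral gives

$$f=J_c\left[\frac{\Gamma(z)\Gamma(\nu-z)}{\Gamma(\nu)}F_1^{-z}F_2^{z-\nu}\right].$$

The factor $\Gamma(z)\Gamma(\nu-z)$ is integrable on this line. The bounds in Lemma 1 therefore justify Fubini's theorem, and (25) gives

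$$\iint(\Lambda_1-T_1)(\Lambda_2-T_2)f\,d\boldsymbol\tau\,d\boldsymbol\omega=J_c[\Phi].$$

For $T_1\Lambda_2$, we may assume $\beta_1=0$. Consider the term of index $m<\lambda_1(c)$, so that $p_m<c$, and put $\eta=\lambda_2(p_m)>0$. Polar coordinates and the beta integral give

$$\int\frac{|\boldsymbol\tau|^{2m}}{(\delta_1)_m}f\,d\boldsymbol\tau=\frac{\pi^{\delta_1}\Gamma(p_m)\Gamma(\nu-p_m)}{\alpha_1\Gamma(\delta_1+m)\Gamma(\nu)}(\beta_2^2+|\boldsymbol\omega|^2)^{-\eta-\delta_2}.\tag{28}$$

We claim that, with absolute convergence,

$$\int\langle r_1^{2m}\Lambda_2\rangle(\beta_2^2+|\boldsymbol\omega|^2)^{-\eta-\delta_2}\,d\boldsymbol\omega=\frac{\pi^{\delta_2}}{\Gamma(\eta+\delta_2)}\langle r_1^{2m}N_\eta(r_2,\beta_2)\rangle.\tag{29}$$

For $\beta_2>0$, this is (25). Suppose $\beta_2=0$. From $m/\zeta_1+\eta/\zeta_2=1$ we get $m+\lfloor\eta\rfloor\le k_0$. By (26), the terms of $\Lambda_2$ of index at most $\lfloor\eta\rfloor$ may be subtracted inside the brackets. In particular, $\langle r_1^{2m}\Lambda_2\rangle$ is bounded and is $O(|\boldsymbol\omega|^{2\lfloor\eta\rfloor+2})$ at the origin. For noninteger $\eta$, (29) now follows from (25).

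For integer $\eta$, apply this result at $\eta+\varepsilon$ and let $\varepsilon\downarrow0$. Dominated convergence handles the left side. On the right side, use $\langle r_1^{2m}r_2^{2\eta}\rangle=0$ and

$$\Gamma(-\eta-\varepsilon)(r_2^{2\eta+2\varepsilon}-r_2^{2\eta})\to\gamma_\eta(r_2).$$

This proves (29).

Since $\delta_1+m=\alpha_1p_m$ and $\eta+\delta_2=\alpha_2(\nu-p_m)$, equations (28) and (29) show that the term of index $m$ contributes $\langle A_m\rangle$. Symmetrically, $\Lambda_1T_2$ contributes the terms $\langle B_l\rangle$ of $\langle D\rangle$. This proves (a). ∎

For (b), define

$$E(z)=(|z|/e)^s\exp\{|t|\arctan(s/|t|)\},$$

where the exponential factor is $1$ when $t=0$. Then $E(-z)=1/E(z)$, and $E(z)\ge(s/e)^s$ for $s>0$. On a vertical strip, $E$ and $1/E$ grow at most polynomially as $|t|\to\infty$.

**Lemma 2.** *Fix the lag and $\epsilon>0$. For each nonzero piece $\Psi$, there are $C$ and $\varrho>0$ such that*

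$$|\Psi(z)|\le C(1+|z|)^Ce^{-\pi|t|}\varrho^sE(z)^{-2\Delta}\qquad\text{whenever }\operatorname{dist}(z,\mathcal P)\ge\epsilon.\tag{30}$$

*When $\Delta=0$, $\varrho$ is the number in the table of Section 2.2.*

*Proof.* For real $a$ and real $\alpha\ne0$, we have

$$|\Gamma(a+\alpha z)|\asymp|z|^{a-1/2}|\alpha|^{\alpha s}E(z)^\alpha e^{-\pi|\alpha t|/2},\tag{31}$$

provided $z$ is bounded away from $0$ and from the poles. For $\alpha s\ge0$ this is Stirling's formula. For $\alpha s<0$ it follows from that case and the reflection formula, since $|\sin\pi w|\asymp e^{\pi|\operatorname{Im}w|}$ away from the integers. The resulting upper bound for $1/|\Gamma(a+\alpha z)|$ also holds near the poles, because $|\sin\pi w|\le e^{\pi|\operatorname{Im}w|}$ everywhere.

Up to powers of $|z|$, (31) gives the following bounds:

$$|\Gamma(z)\Gamma(\nu-z)|\lesssim e^{-\pi|t|},\qquad\left|\frac{\Gamma(\lambda_i)}{\Gamma(\lambda_i+\delta_i)}\right|\lesssim1,$$

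$$\left|\frac{\Gamma(-\lambda_1)}{\Gamma(\lambda_1+\delta_1)}\right|\lesssim\{\alpha_1^sE(z)\}^{-2\alpha_1},\qquad\left|\frac{\Gamma(-\lambda_2)}{\Gamma(\lambda_2+\delta_2)}\right|\lesssim\{\alpha_2^sE(z)\}^{2\alpha_2}.$$

Moreover, $\lambda_i$ is at distance at least $\alpha_i\epsilon$ from $\mathbb Z$, so $|(1\pm\lambda_i)_j|\ge(\alpha_i\epsilon)^j$. The ${}_0F_1$ factors in (10) are therefore bounded. Multiplying these bounds by the powers of $r_i$ and $\beta_i$ in (10) gives (30). ∎

**Proof of (b).** By (30), lines of integration may be moved across bounded strips. Thus

$$J_c[\Psi]=J_{c_n}[\Psi]-\sum_{\mathcal P\cap(c,c_n)}\operatorname{Res}\Psi.$$

If $\Delta>0$, then (30) and $E(z)\ge(s/e)^s$ give $J_{c_n}[\Psi]=O(C^nn^{-2\Delta n})$. If $\Delta=0$, they give $J_{c_n}[\Psi]=O(n^C\varrho^n)$. This proves (12). Moving to $c_{-n}$ and using $E(-z)=1/E(z)$ proves (13).

For (14), choose $b>0$ such that $[c-b,c+b]$ misses $\mathcal P$. The poles of $W$ are the points $z_j$, each with residue $-1/L$. Integrate $\Psi W$ around rectangles with vertical sides at $c\pm b$ and horizontal sides at heights $\pm2\pi j/L$. On the horizontal sides $0<W<1$, so their contribution vanishes as $j\to\infty$. Adding $J_{c-b}[\Psi(1-W)]$ to the resulting identity gives

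$$J_c[\Psi]=\frac1L\sum_{j\in\mathbb Z}\Psi(z_j)+J_{c+b}[\Psi W]+J_{c-b}[\Psi(1-W)].\tag{32}$$

We also have

$$|W|\le\frac1{e^{L(s-c)}-1}\quad(s>c),\qquad|1-W|\le\frac1{e^{L(c-s)}-1}\quad(s<c).\tag{33}$$

Let $\Delta=0$. By (30) and (33),

$$J_{c_n}[\Psi W]=O\{n^C(\varrho e^{-L})^n\},\qquad J_{c_{-n}}[\Psi(1-W)]=O\{n^C(\varrho e^L)^{-n}\}.$$

Both tend to zero geometrically when $L>|\log\varrho|$. Moving the two remaining lines in (32) outward gives (14). The sum over $j$ converges geometrically by (30). ∎

**Proof of (c).** Let $|s-c|\le b$. The exponents $\lambda_i(s)/\zeta_i$ are positive and sum to one. By Lemma 1 and Stirling's formula,

$$|\Phi(z)|\le C|\Gamma(z)\Gamma(\nu-z)|\,v_1^{\lambda_1(s)/\zeta_1}v_2^{\lambda_2(s)/\zeta_2}\le C(v_1+v_2)e^{-\kappa|t|},\tag{34}$$

with $C$ independent of the lag and locally uniform in the parameters.

Identity (32) holds for $\Phi$. By (33) and (34), the two integrals on its right side are at most $C(v_1+v_2)/(e^{Lb}-1)$. Since $\Phi(\bar z)=\overline{\Phi(z)}$, the sum in (32) equals $(2/L)\operatorname{Re}\sum_{j\ge0}\Phi(z_j)$. Its tail is controlled by

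$$\frac1L\sum_{j\ge n}e^{-\kappa(2j+1)\pi/L}=\frac{e^{-2\pi\kappa n/L}}{2L\sinh(\pi\kappa/L)}\le\frac{e^{-2\pi\kappa n/L}}{2\pi\kappa}.$$

For the stated $L$, both $Lb$ and $2\pi\kappa n/L$ equal $(2\pi\kappa bn)^{1/2}$. This proves (15). ∎

### A.2. Proof of Theorem 2

Here $\Phi=\zeta_1\zeta_2\Gamma(-\lambda_1)\Gamma(-\lambda_2)r_1^{2\lambda_1}r_2^{2\lambda_2}$. For $r_1,r_2>0$ and $z$ bounded away from $\mathcal P$, (31) gives

$$|\Phi(z)|\le C(1+|z|)^Ce^{-\pi(\zeta_1+\zeta_2)|t|/2}\varrho^sE(z)^{\zeta_2-\zeta_1}\tag{35}$$

for some $\varrho>0$.

**(a)** Put $g_i=\exp(-r_i^2u^{-1/\zeta_i})$. Let $\tilde T_i$ consist of the terms of its exponential series with index less than $\lambda_i(c)$. Mellin inversion of (24) gives

$$g_1-\tilde T_1=\zeta_1J_c\big[\Gamma(-\lambda_1)r_1^{2\lambda_1}u^{-z}\big].$$

Also, (24) with $v=u^{1/\zeta_2}$ gives

$$\int_0^\infty u^{-z}(g_2-\tilde T_2)\,du=\zeta_2\Gamma(-\lambda_2)r_2^{2\lambda_2},$$

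with absolute convergence on $\operatorname{Re}z=c$. By Fubini's theorem,

$$\int_0^\infty(g_1-\tilde T_1)(g_2-\tilde T_2)\,du=J_c[\Phi].\tag{36}$$

Fix an ALC-$k_0$ and decompose $g_1g_2$ as in (27). Again $\langle\tilde T_1\tilde T_2\rangle=0$. With $\eta=\lambda_2(p_m)$, the term of index $m$ in $\tilde T_1g_2$ contributes

$$\frac{(-1)^m\zeta_2}{m!}\int_0^\infty v^{\eta-1}\langle r_1^{2m}e^{-r_2^2/v}\rangle\,dv=\frac{(-1)^m\zeta_2}{m!}\langle r_1^{2m}\gamma_\eta(r_2)\rangle=\langle A_m\rangle.$$

The first equality follows from (24) and (26), with the same limit at integer $\eta$ as in the proof of (29). The terms of $g_1\tilde T_2$ similarly contribute $\langle B_l\rangle$. Hence

$$\langle G^\circ\rangle=\int_0^\infty\langle g_1g_2\rangle\,du.$$

For each $u$, the function $g_1g_2$ is a Gaussian covariance function. Its spectral density is the integrand defining $f^\circ$, including the constant factor. Tonelli's theorem shows that $G^\circ$ is a GC-$k_0$ for $f^\circ$.

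The density $f^\circ$ is positive and smooth away from the origin, and

$$f^\circ(w^{1/(2\zeta_1)}\boldsymbol\tau,\ w^{1/(2\zeta_2)}\boldsymbol\omega)=w^{-1-\delta_1/\zeta_1-\delta_2/\zeta_2}f^\circ(\boldsymbol\tau,\boldsymbol\omega),\qquad w>0.$$

Differentiating this identity with $(\boldsymbol\tau,\boldsymbol\omega)$ on the unit sphere shows that $\nabla\log f^\circ\to0$ at infinity. This implies (5).

**(b)** The values on the axes are $B_0$ and $A_0$, as in (20). By (35), the proof of (19) applies. There are no terms $Y_k$, because $Q$ has no poles. On $\{\mathbf y\ne\mathbf0\}$, $G^\circ$ is therefore a finite sum of smooth functions plus $J_a[\Phi]$, and the latter is $C^n$ for $n<2\zeta_1a$. Since $a$ is arbitrary, $G^\circ$ is $C^\infty$ there. By symmetry it is $C^\infty$ on $\{\mathbf x\ne\mathbf0\}$.

**(c)** If $\zeta_1>\zeta_2$, then (35) gives $J_{c_n}[\Phi]\to0$, which proves (23). For large $m$, the terms of (23) are bounded by $C^m\Gamma(m\zeta_2/\zeta_1-\zeta_2)/m!$, so the series converges absolutely. Stirling's formula gives $|\Phi(z)|\le C(v_1+v_2)e^{-\kappa|t|}$ on $|s-c|\le b$ for every $\kappa<\pi(\zeta_1+\zeta_2)/2$. The proof of (15) then applies unchanged.

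**(d)** If $k_0=0$, then $\tilde T_1=\tilde T_2=1$. By (24),

$$D=\int_0^\infty\{(g_1-1)+(g_2-1)\}\,du.$$

Adding (36) gives $G^\circ=\int_0^\infty(g_1g_2-1)\,du$. The integrand is strictly decreasing in each $r_i$, and hence so is $G^\circ$. ∎
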